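\documentclass[aps,prc,nofootinbib,onecolumn]{revtex4}
\usepackage{amsmath}
\newcommand\nn{\nonumber}
\newcommand\RE{\mathrm{Re}\,}
\newcommand\IM{\mathrm{Im}\,}

\begin{document}

\title{The deviation from the Rutherford formula to all orders in the scattering angle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The amplitude for elastic scattering of an electron or a positron on a point charge is expanded in $\sin(\theta/2)$ to all orders, exactly in $Z\alpha<1$ and in the velocity. The expansion converges for $0<\theta<\pi$. All coefficients are given explicitly, with an error bound uniform in charge and energy. The non-quasiclassical coefficients are obtained by continuing the quasiclassical ones to complex order, and an exact relation between the electron and positron amplitudes follows. The cross section, the charge asymmetry and the polarization are derived, and the extension to nuclei of finite size is discussed.
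\end{abstract}

\maketitle

Elastic lepton scattering on nuclei is used to study nuclear structure, to monitor beams and to measure their polarization. All these applications rely on the amplitude in the Coulomb field. For a heavy target the parameter $Z\alpha$ is not small, and the exchange of any number of photons must be included. The exact amplitude is known as a partial wave series, which converges poorly at forward angles and hides the dependence on the angle and on the sign of the charge. The purpose of this report is to replace it by a convergent expansion in the angle, with all coefficients known exactly in $Z\alpha$.

Let $m$, $E$, $p$ and $\beta=p/E$ be the mass, energy, momentum and velocity of the lepton. The target is a static point charge. We write
\begin{equation}
a=\pm Z\alpha,\qquad \nu=\frac a\beta,\qquad s=\sin\frac\theta2,\qquad
\frac{d\sigma}{d\Omega}=\frac{\nu^2}{4p^2s^4}\,R,
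\end{equation}
with $a>0$ for electrons. Thus $R$ is the ratio to the Rutherford cross section. The polarization acquired by an unpolarized lepton, along the normal to the scattering plane, is denoted by $S$. The lowest order results are \cite{Mott,MF}
\begin{equation}
R=1-\beta^2s^2+\pi a\beta s(1-s),\qquad
S=\frac{2a\beta m}{E}\,\frac{s^3\ln s}{(1-\beta^2s^2)\cos(\theta/2)}.
\label{eq:born}
\end{equation}
The term of $R$ linear in $s$ has long been known to all orders in $Z\alpha$ \cite{BW,ABS}:
\begin{equation}
R=1+\pi a\beta s\,\RE h+\dots,\qquad
h=\frac{\Gamma(1+i\nu)\Gamma(\frac12-i\nu)}{\Gamma(1-i\nu)\Gamma(\frac12+i\nu)}.
\label{eq:bw}
\end{equation}
Kuraev, Shatnev and Tomasi-Gustafsson \cite{KST} discussed the measurement of the resulting charge asymmetry and proposed a corresponding correction to $S$.

Higher Born terms were calculated in Refs.~\cite{JWM,GL}. Gluckstern and Lin \cite{GL} reached the fifth order in $Z\alpha$, discussed the analytic behavior in $s$, and derived a double integral for the amplitude. Perturbative results for a related nonrelativistic model were recently given in Ref.~\cite{Lip}. To our knowledge, the most accurate small angle result exact in $Z\alpha$ is that of Krachkov, Lee and Milstein \cite{KLM}. They obtained $R$ through $s^2$ and $S$ through $s^3$, and showed that $S$ starts at order $s^2$, not $s^3$ as in Ref.~\cite{KST}. They also found that the last term of each expansion contains a non-quasiclassical constant, due to angular momenta $l\sim1$.

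We start from Mott's solution in the form given in Eqs.~(16) and (17) of Ref.~\cite{KLM}. After removing a constant phase, it reads
\begin{gather}
F(s)=\frac{\Gamma(1+i\nu)}{\Gamma(1-i\nu)}\sum_{l\ge1}l\,c_l\,(P_{l-1}-P_l),\qquad
c_l=e^{i\pi(l-\gamma)}\frac{\Gamma(\gamma-i\nu)}{\Gamma(\gamma+1+i\nu)},\qquad \gamma=\sqrt{l^2-a^2},
\label{eq:mott}\\
R=(1-s^2)|H|^2+(1-\beta^2)s^2|F|^2,\qquad
RS=\frac mE\sin\theta\;\IM(F^*H),\qquad H=\frac{s}{2i\nu}\frac{dF}{ds}.
\label{eq:obs}
\end{gather}
Here $P_l=P_l(\cos\theta)$, and the series is summed, as usual, with a factor $e^{-\delta l}$, $\delta\to+0$. We shall show that, for $0<Z\alpha<1$, any velocity and all $0<\theta<\pi$,
\begin{equation}
F(s)=s^{2i\nu}U(s)+V(s),\qquad U=\sum_{n\ge0}u_ns^n,\qquad V=\sum_{j\ge1}C_js^{2j}.
\label{eq:main}
\end{equation}
The coefficients are given by Eqs.~(\ref{eq:un}) and (\ref{eq:Cj}), the truncation error by Eq.~(\ref{eq:err}), and the relation between electrons and positrons by Eq.~(\ref{eq:cross}). Reference \cite{KLM} contains $u_0$, $u_1$, $u_2$ and $C_1$, the last as an infinite sum over $l$. In the following $d_n=n+2i\nu$.

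The first step is to write $c_l$ as a Laplace transform. We use two tabulated integrals \cite{AS}:
\begin{gather}
\frac{\Gamma(\gamma-i\nu)}{\Gamma(\gamma+1+i\nu)}=\frac1{\Gamma(1+2i\nu)}\int_0^\infty du\,e^{-\gamma u}\Big(2\sinh\frac u2\Big)^{2i\nu},\nn\\
e^{(l-\gamma)\tau}=1+a\tau\int_0^\infty dv\,e^{-lv}\,\frac{I_1(aQ)}{Q},\qquad Q^2=v^2+2v\tau .
\end{gather}
The second extends from $\tau>0$ to all complex $\tau$, because $I_1(aQ)/Q$ is entire in $Q^2$, $|Q|\le v+|\tau|$ and $l>|a|$. Put $\tau=u+i\pi$, so that $e^{-\gamma u}e^{i\pi(l-\gamma)}=e^{-lu}e^{(l-\gamma)\tau}$, and let $t=u+v$. The resulting double integral converges absolutely. At fixed $t$ one has
\[
Q^2=(t+i\pi)^2-(u+i\pi)^2,\qquad a\tau\,\frac{I_1(aQ)}Q=-\frac{\partial I_0(aQ)}{\partial u}.
\]
With $y=\sinh(t/2)$ and $\sinh(u/2)=\eta y$ this gives
\begin{gather}
c_l=\frac1{\Gamma(1+2i\nu)}\int_0^\infty dt\,e^{-lt}(2y)^{2i\nu}\,w(-iy),
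\label{eq:lap}\\
w(\xi)=1-\int_0^1d\eta\,\eta^{2i\nu}\frac{\partial}{\partial\eta}
J_0\Big(2a\sqrt{L(\xi)-L(\eta\xi)}\Big),\qquad L(\xi)=\arcsin^2\xi+\pi\arcsin\xi,
\label{eq:w}
\end{gather}
since $Q^2=-4[L(-iy)-L(-i\eta y)]$. The essential property of $L$ is that it is regular at $\xi=-1$. Indeed,
\begin{equation}
L'(\xi)=\frac{\pi+2\arcsin\xi}{\sqrt{1-\xi^2}}=\int_0^\pi\frac{d\varphi}{1-\xi\sin\varphi}
=\sum_{n\ge1}\lambda_n\xi^{n-1},\qquad
\lambda_n=\frac{\sqrt\pi\,\Gamma(\frac n2)}{\Gamma(\frac{n+1}2)},
\label{eq:L}
\end{equation}
where the series refers to $|\xi|<1$. The only cut of $L$ is therefore $[1,\infty)$. On its edges, for $r=\cosh v$, one has $L(r\pm i0)=(\pi\pm iv)^2-\pi^2/4$.

Let us establish the properties of $w$. Expanding the Bessel function gives $w=\sum_{k\ge0}(-a^2)^kw_k$, with $w_0=1$ and
\begin{equation}
w_k(\xi)=\frac{\xi}{k!\,(k-1)!}\int_0^1d\eta\,\eta^{2i\nu}L'(\eta\xi)\,[L(\xi)-L(\eta\xi)]^{k-1}.
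\label{eq:wk}
\end{equation}
Differentiation of $\xi^{2i\nu}w_k$ yields $k(\xi\partial_\xi+2i\nu)w_k=\xi L'w_{k-1}$. This recursion determines the Taylor series $w=\sum_n\omega_n\xi^n$. One finds $\omega_0=1$ and the finite sums
\begin{equation}
\omega_n=\sum_{k=1}^n\frac{(-a^2)^k}{k!}\sum_{0=n_0<n_1<\dots<n_k=n}\;\prod_{q=1}^k\frac{\lambda_{n_q-n_{q-1}}}{n_q+2i\nu}.
\label{eq:omn}
\end{equation}

To bound $w$, define $\chi(r)=\int_0^r|1-z^2|^{-1/2}dz$ and $\Lambda=\chi^2+\pi\chi$. For $|\xi|=r$ we have $|1-\xi^2|\ge|1-r^2|$, hence $|\arcsin\xi|\le\chi(r)$ and $|L'(\xi)|\le\Lambda'(r)$. Equation (\ref{eq:wk}) then gives $|w_k|\le\Lambda^k/(k!)^2$. Consequently $w$ is analytic outside the cut, has limits on both edges, and obeys $|w-1|\le I_0(2a\sqrt\Lambda)-1$. For $r=\cosh v\ge1$ one has $\chi=\pi/2+v$ and $\Lambda<(\pi+v)^2$, so that
\begin{equation}
|w-1|\le I_0\big(2a(\pi+v)\big)-1,\qquad w=O(r^{2|a|}).
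\label{eq:wb}
\end{equation}
We can now introduce the jump of $w$ and its Mellin transform:
\begin{equation}
\Delta(r)=\frac{w(r+i0)-w(r-i0)}{2\pi i},\qquad
\omega(x)=\int_1^\infty\frac{dr}{r^{x+1}}\,\Delta(r).
\label{eq:omx}
\end{equation}
Since $|a|<1$, the function $\omega(x)$ is analytic and bounded for $\RE x\ge2$. Wrapping the Cauchy contour around the cut shows that $\omega(n)=\omega_n$ for integer $n\ge2$.

The sum over $l$ is done with the generating function of the Legendre polynomials, as in Ref.~\cite{KLM}:
\[
\sum_{l\ge1}l\,e^{-lt}(P_{l-1}-P_l)=\frac{d}{dt}\,\frac{y}{\sqrt{y^2+s^2}}.
\]
At fixed $s>0$ this kernel is bounded by a constant times $e^{-t}$, whereas $w(-iy)=O(e^{|a|t})$. The limit $\delta\to0$ can thus be taken under the integral, and the duplication formula for $\Gamma(1+2i\nu)$ leads to
\begin{equation}
F(s)={\cal N}s^2\int_0^\infty\frac{y^{2i\nu}\,w(-iy)}{(y^2+s^2)^{3/2}}\,dy,\qquad
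{\cal N}=\frac{\sqrt\pi}{\Gamma(\frac12+i\nu)\Gamma(1-i\nu)}.
\label{eq:int}
\end{equation}
This is a double integral, like that of Ref.~\cite{GL}. What is new here is its complete expansion.

Fix $s<1$, choose $y_0$ with $s<y_0<1$, and split the integral at $y_0$. For $y>y_0$ we use
\[
\frac{s^2}{(y^2+s^2)^{3/2}}=\sum_{j\ge1}(-1)^{j-1}b_j\frac{s^{2j}}{y^{2j+1}},\qquad b_j=\frac{(2j-1)!!}{(2j-2)!!}\le\sqrt{2j-1}.
\]
For $y<y_0$ we insert the Taylor series of $w$ and apply, with $\mu=i\nu+n/2$, the identity
\begin{equation}
s^2\int_0^{y_0}\frac{y^{2\mu}\,dy}{(y^2+s^2)^{3/2}}
=\frac{\Gamma(\frac12+\mu)\Gamma(1-\mu)}{\sqrt\pi}\,s^{2\mu}
+\sum_{j\ge1}(-1)^{j-1}b_j\frac{y_0^{2\mu-2j}}{2\mu-2j}\,s^{2j}.
\label{eq:split}
\end{equation}
For $-\frac12<\RE\mu<1$ it is the difference of the integrals over $(0,\infty)$ and $(y_0,\infty)$. It extends to larger $\RE\mu$ by analyticity. The first term of Eq.~(\ref{eq:split}) produces $s^{2i\nu}U$, with
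\begin{equation}
u_n=(-i)^n\rho_n\,\omega_n,\qquad
\rho_n=\frac{\Gamma(\frac{1+n}2+i\nu)\,\Gamma(1-\frac n2-i\nu)}{\Gamma(\frac12+i\nu)\,\Gamma(1-i\nu)}.
\label{eq:un}
\end{equation}
These factors obey $\rho_0=1$, $\rho_1=h$ and $\rho_{n+2}=-\rho_nd_{n+1}/d_n$. For $n\ge1$ one has $1\le|d_{n+1}/d_n|\le(n+1)/n\le\sqrt{(2n+3)/(2n-1)}$, and by induction
\begin{equation}
1\le|\rho_n|\le\kappa\sqrt{2n-1},\qquad \kappa=|\rho_2|=\sqrt{1+\frac1{4\nu^2}}.
\label{eq:rho}
\end{equation}
Moreover $\sum_n|\omega_n|y_0^n<\infty$ and $|2\mu-2j|\ge2|\nu|$. All the sums therefore converge absolutely and may be rearranged. This proves Eq.~(\ref{eq:main}), with $C_j=(-1)^{j-1}{\cal N}b_jT(3\pi/2)$, where
\[
T(\vartheta)=\sum_{n\ge0}\frac{\omega_ne^{in\vartheta}y_0^{n-x}}{n-x}+\int_{y_0}^\infty\frac{dr}{r^{x+1}}\,w(re^{i\vartheta}),\qquad x=2j-2i\nu .
\]

This expression can be simplified. The quantity $e^{-ix\vartheta}T(\vartheta)$ is a primitive of $\xi^{-x-1}w(\xi)$ at $\xi=y_0e^{i\vartheta}$, plus the integral of the same function from that point to infinity. By Cauchy's theorem and Eq.~(\ref{eq:wb}), it does not depend on $\vartheta$ for $0<\vartheta<2\pi$. The limits at the two ends exist by dominated convergence, and their difference involves only the jump of $w$:
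\[
2\pi i\,\omega(x)=T(0)-T(2\pi)=\big(e^{-3\pi ix/2}-e^{i\pi x/2}\big)T(3\pi/2)
=2(-1)^{j-1}e^{-\pi\nu}\sinh(2\pi\nu)\,T(3\pi/2).
\]
The auxiliary point $y_0$ drops out, and
\begin{equation}
C_j=g\,b_j\,\omega(2j-2i\nu),\qquad
g=\frac{i\pi e^{\pi\nu}{\cal N}}{\sinh2\pi\nu},\qquad |g|^2=\frac{\pi}{\nu(1-e^{-4\pi\nu})}.
\label{eq:Cj}
\end{equation}

The same function $\omega(x)$ thus gives the quasiclassical coefficients $u_n$, at integer $x$, and the non-quasiclassical ones $C_j$, at $x=2j-2i\nu$. Such interpolation of Taylor coefficients is the classical device behind Ramanujan's master theorem. By Carlson's theorem \cite{Hardy}, a function analytic and bounded in a right half-plane is fixed by its values at the integers. Therefore, although the $C_j$ appear at no finite order of the quasiclassical expansion \cite{KLM}, for a point charge that expansion as a whole determines them.

We turn to the accuracy of the truncated series. Let $M=I_0(2\pi a)-1$. For $\lambda\ge1$ and real $z$,
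\[
I_0(\lambda z)-1\le\lambda^2e^{(\lambda-1)|z|}\,[I_0(z)-1].
\]
This follows from $I_0(z)-1=\frac2\pi\int_0^\pi\sinh^2(\frac z2\cos\varphi)\,d\varphi$ and from $\sinh\lambda u\le\lambda e^{(\lambda-1)u}\sinh u$ for $u\ge0$. Taking $z=2\pi a$ and $\lambda=1+v/\pi$ in Eq.~(\ref{eq:wb}), we get $|w-1|\le Me^{3v}\le8Mr^3$. Hence
\[
|\omega(x)|\le\frac{8M}{\pi(\RE x-3)},\qquad \RE x>3 .
\]
Using Eq.~(\ref{eq:rho}) and $|g|^2\le\pi/|\nu|+1/(4\nu^2)\le(1+\pi)\kappa^2$, one obtains
\[
|u_n|\le\frac{8\sqrt7}\pi\,\kappa M<7\kappa M\quad(n\ge4),\qquad
|C_j|\le\frac{8\sqrt3}\pi\,|g|M<9\kappa M\quad(j\ge2).
\]
In $H$ these coefficients are multiplied by $d_n/d_0$ and $2j/d_0$, whose moduli do not exceed $n\kappa$ and $2j\kappa$. If the terms with $n\le N$ and $2j\le N$ are kept, $N\ge3$, the errors are therefore
\begin{equation}
|\delta F|\le16\,\kappa M\,\frac{s^{N+1}}{1-s},\qquad
|\delta H|\le16\,\kappa^2M\,\frac{(N+1)\,s^{N+1}}{(1-s)^2}.
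\label{eq:err}
\end{equation}
Since $\kappa M\le\kappa^2M\le(a^2+\beta^2/4)[I_0(2\pi)-1]$, these bounds are uniform in $Z\alpha<1$ and in the energy, down to $\beta\to0$. Through Eq.~(\ref{eq:obs}) they control $R$ and $RS$.

The range of convergence cannot be enlarged. Suppose that the series for $U$ had a radius larger than one. By Eq.~(\ref{eq:rho}) the same would hold for $w$, and $\Delta(r)$ would vanish near $r=1$. But $\Delta$ is real analytic for $r>1$, because the path from $0$ to $\xi$ in Eq.~(\ref{eq:w}) can be deformed away from the point $1$, and each boundary value then continues through the cut. So $\Delta$ would vanish identically, and with it $\omega_2$. This is impossible, since $\omega_2=-a^2(4d_1-\pi^2a^2)/(2d_1d_2)$ and $\IM d_1\ne0$.

Consider now the change of sign of the lepton charge, $a\to-a$, $\nu\to-\nu$. By Eq.~(\ref{eq:w}), $w(\xi)$ goes into $[w(\xi^*)]^*$, so $\Delta\to\Delta^*$. Then $\omega_n$, $\rho_n$ and $\omega(2j-2i\nu)$ go into their complex conjugates, while $g\to e^{-2\pi\nu}g^*$. This gives the exact relations
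\begin{equation}
u_n^+=(-1)^n(u_n^-)^*,\qquad C_j^+=e^{-2\pi\nu}(C_j^-)^*,\qquad
F^+(s)=e^{-2\pi\nu}\big[F^-(e^{-i\pi}s)\big]^*,
\label{eq:cross}
\end{equation}
where the superscript is the lepton charge and $\nu=Z\alpha/\beta>0$. The positron amplitude is obtained by continuing the electron amplitude to negative angles. In classical scattering, attraction and repulsion are related by $\theta\to-\theta$ \cite{Nik}. Equation (\ref{eq:cross}) is the quantum form of this rule, and it contains in addition the Gamow factor $\varepsilon=e^{-2\pi\nu}$.

The cross section follows from Eq.~(\ref{eq:obs}). From now on, unless stated otherwise, all coefficients refer to the electron. Write $H=s^{2i\nu}\hat U+\hat V$, where $\hat U$ and $\hat V$ have the coefficients $\hat u_n=u_nd_n/d_0$ and $2jC_j/d_0$. For real $s$ of either sign define
\begin{gather}
R_{\rm qc}=(1-s^2)|\hat U|^2+(1-\beta^2)s^2|U|^2,\qquad
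R_{\rm reg}=(1-s^2)|\hat V|^2+(1-\beta^2)s^2|V|^2,\nn\\
W=(1-s^2)\hat U^*\hat V+(1-\beta^2)s^2U^*V .
\end{gather}
These are power series in $s$, convergent for $|s|<1$. The exact cross sections are
\begin{align}
R^-&=R_{\rm qc}(s)+2\,\RE\big[s^{-2i\nu}W(s)\big]+R_{\rm reg}(s),\nn\\
R^+&=R_{\rm qc}(-s)+2\varepsilon\,\RE\big[s^{-2i\nu}W(-s)\big]+\varepsilon^2R_{\rm reg}(s).
\label{eq:R}
\end{align}
To all orders, the deviation from the Rutherford formula consists of a smooth part and a single harmonic in $\ln s$. In each order of $s$, the oscillation for positrons is that for electrons multiplied by $\pm\varepsilon$. For lead at $\beta\simeq1$, $\varepsilon\simeq0.023$.

With $\lambda_1=\pi$, $\lambda_2=2$ and $\lambda_3=\pi/2$, Eqs.~(\ref{eq:omn}) and (\ref{eq:un}) give
\begin{equation}
u_1=\frac{i\pi a^2h}{d_1},\qquad
u_2=\frac{a^2(\pi^2a^2-4d_1)}{2d_0d_2},\qquad
u_3=\frac{i\pi a^2h}{6d_1^2d_3}\big[3d_1d_2-6a^2(d_1+d_2)+\pi^2a^4\big].
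\end{equation}
The first two agree with Eq.~(21) of Ref.~\cite{KLM}. The $s^2$ term of $R_{\rm qc}$ cancels, as found there, and its $s^3$ term is $2\RE[\hat u_3+\hat u_1\hat u_2^*-\hat u_1+(1-\beta^2)u_1]$. In terms of $X=s^{-2i\nu}C_1/\nu$,
\begin{gather}
R^-=1+A_1s+A_3s^3+2s^2\,\IM\Big[X\Big(1+\frac\pi2a\beta h^*s\Big)\Big]+O(s^4),\qquad A_1=\pi a\beta\,\RE h,\nn\\
A_3=\pi a\beta\,\RE\Big\{h\Big[\frac{i\nu}{d_1}+\frac{3\beta^2(1-2i\nu+6\nu^2)+\pi^2a^4}{6d_1^2}-\frac{\pi^2a^2\beta^2}8\Big]\Big\}.
\label{eq:A3}
\end{gather}

The charge asymmetry $A=(R^--R^+)/(R^-+R^+)$ is given to all orders by Eq.~(\ref{eq:R}). Its first terms are
\begin{equation}
A=A_1s+(1-\varepsilon)\,s^2\,\IM X+s^3\Big[A_3-\frac\pi2a\beta(1+\varepsilon)\,\IM(hX)\Big]+O(s^4).
\label{eq:asym}
\end{equation}
The first term is the asymmetry of Ref.~\cite{KST}. The second oscillates in $\ln s$ and, for a heavy target, comes almost entirely from the electron.

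For the polarization we use $\IM(F^*H)=-(s/4\nu)\,d|F|^2/ds$, which gives the complete series from Eq.~(\ref{eq:main}). One order beyond Ref.~\cite{KLM}, it reads
\begin{align}
RS=-\frac{m s^2}{E\nu}\cos\frac\theta2\,\Big\{&\RE u_1+\big(|u_1|^2+2\RE u_2\big)s+3\RE(u_3+u_1u_2^*)\,s^2\nn\\
&+\nu s\,\RE\big[X\big(2-2i\nu+(3-2i\nu)u_1^*s\big)\big]+O(s^3)\Big\}.
\label{eq:pol}
\end{align}
For positrons one changes the sign of $\nu$ and uses the coefficients of Eq.~(\ref{eq:cross}).

The results can be checked in three independent ways. In the derivation of Eqs.~(\ref{eq:main}) and (\ref{eq:cross}), $a$ and $\nu$ may be treated as independent parameters.

First, consider the order $a^2$ at fixed $\nu$. The jump of $L'$ is $4\pi i/\sqrt{r^2-1}$, so that $\omega(x)=-a^2\lambda_x/(x+2i\nu)$, and
\[
C_j=-\frac{i\pi a^2}{1-e^{-2\pi\nu}}\,\frac{b_j}{2j}\,\frac{(1-i\nu)_{j-1}}{(\frac12-i\nu)_j}+O(a^4),
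\]
where $(z)_j$ is the Pochhammer symbol. For $\nu\to0$ the poles of $u_{2j}$ and $C_j$ cancel. One finds $u_{2j}s^{2i\nu}+C_j\to a^2(1/j-i\pi-2\ln s)/(2j)$ and $u_{2j-1}\to i\pi a^2/(2j-1)$. The series sum to
\[
F\simeq s^{2i\nu}+a^2\Big[i\pi\ln(1+s)+\ln s\,\ln(1-s^2)+\tfrac12\mathrm{Li}_2(s^2)\Big],
\]
which reproduces both formulas (\ref{eq:born}) at all angles.

Second, $C_1$ must equal the constant defined by a sum over $l$ in Eq.~(22) of Ref.~\cite{KLM}. Equation (\ref{eq:cross}) requires its $a^6$ coefficient to be real at $\nu=0$. That sum gives the imaginary part $\frac{5\pi}8\zeta(4)-\frac{\pi^3}{24}\zeta(2)$, which indeed vanishes.

Third, take formally $\nu\to\infty$ in $A_1$ and $A_3$, with $a=\beta\nu$. By Stirling's formula $h=i\exp[-i/(4\nu)-i/(96\nu^3)+\dots]$. The growing terms cancel, and
\[
A_1\to\frac\pi4\beta^2,\qquad A_3\to-\frac\pi8\beta^2+\frac{5\pi}{16}\beta^4-\frac{\pi^3}{64}\beta^6 .
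\]
The first limit, at $\beta=1$, is the strong coupling value quoted in Ref.~\cite{KST}. Both agree with the classical cross section that follows from Eqs.~(10) and (11) of Ref.~\cite{Nik}.\footnote{The $\pi^3$ term is printed with the opposite sign in Eqs.~(13) and (16) of Ref.~\cite{Nik}. Equation (11) of that paper gives the sign found here.}

Part of these results carries over to an extended target. Assume that the nuclear structure changes the partial amplitudes by amounts which decrease faster than any exponential of $l$, as expected for a charge distribution of finite radius. At fixed complex argument, $P_l$ and $P_l'$ grow at most exponentially in $l$. The additions to the non-flip amplitude, and to the spin-flip amplitude divided by $\sin\theta$, are then entire functions of $s^2$. Their contributions to $R$ are either even in $s$ or carry a factor $s^{\pm2i\nu}$. Under this assumption all the odd non-oscillating coefficients $A_1,A_3,\dots$ are independent of the structure. The other terms do change, so the full point-like formulas require a momentum transfer small compared with the inverse nuclear radius. Screening, recoil and radiative corrections have not been included.

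In conclusion, the small angle expansion of the Coulomb amplitude, previously known exactly in $Z\alpha$ through second order in the angle, has been obtained to all orders. It converges at every angle between the forward and backward directions, with an explicit error bound. A single analytic function generates both its quasiclassical and its non-quasiclassical terms, and the positron amplitude is an analytic continuation of the electron one. The cross section, the charge asymmetry and the polarization can thus be calculated to any prescribed accuracy without summing partial waves. For a heavy point-like target, the oscillation in $\ln\sin(\theta/2)$ is suppressed for positrons by exactly the factor $e^{-2\pi Z\alpha/\beta}$ relative to electrons.

\end{document}
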